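\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{Mixed Estimates for Degenerate Simplex Operators\\ without Maximal Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kesler's mixed estimates for the operators
\[
C_n^{\vec\epsilon}(f_1,\dots,f_n)(x)=\int_{\xi_1<\dots<\xi_n}\hat f_1(\xi_1)\cdots\hat f_n(\xi_n)\,e^{2\pi i x(\vec\epsilon\cdot\vec\xi)}\,d\vec\xi,\qquad \vec\epsilon\in\{\pm1\}^n,
\]
in which some inputs are measured by $\|f_k\|_{p_k}$ and the others by $\|\hat f_k\|_{p_k'}$ with $p_k>2$. Inputs of the second kind are treated one at a time, each by a single telescoping sum. No maximal operator appears. As a result, the original hypothesis of maximal bounds on the blocks of constant sign is weakened to ordinary bounds.
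\end{abstract}

\section{Introduction}

The mapping properties of the iterated Fourier integral
\[
C_n^{\vec\epsilon}(f_1,\dots,f_n)(x)=\int_{\xi_1<\dots<\xi_n}\hat f_1(\xi_1)\cdots\hat f_n(\xi_n)\,e^{2\pi i x(\vec\epsilon\cdot\vec\xi)}\,d\vec\xi
\]
depend both on the signs $\vec\epsilon\in\{\pm1\}^n$ and on how the inputs are measured. Christ and Kiselev \cite{CK} showed that the signs play no role when the Fourier transforms of the inputs lie in a Lebesgue space of exponent below $2$. Estimates in terms of $\|f_k\|_{p_k}$ are much harder. For the bilinear Hilbert transform $BHT=C_2^{1,1}$, Lacey and Thiele \cite{LT1,LT2} proved
\begin{equation}\label{bht}
\|BHT(f_1,f_2)\|_{q}\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2},\qquad 1<p_1,p_2<\infty,\quad \frac1q=\frac1{p_1}+\frac1{p_2}<\frac32 .
\end{equation}
Muscalu, Tao, and Thiele then treated $C_3^{1,1,1}$ in \cite{Biest}, and showed in \cite{Simplex} that $C_n^{1,\dots,1}$ maps $L^2\times\dots\times L^2$ into $L^{2/n}$. They also found that a change of sign can destroy all such estimates \cite{Counter}.

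Kesler \cite[Theorem 7]{K} proved that estimates return when suitable inputs near the sign changes are measured in the Wiener norm $\|\hat f\|_{p'}$, $p>2$. His theorem assumes bounds, on the blocks of constant sign, for the maximal operators
\begin{equation}\label{max}
\sup_{M,N}\Big|\int_{M<\xi_1<\dots<\xi_d<N}\hat f_1(\xi_1)\cdots\hat f_d(\xi_d)\,e^{2\pi i x(\xi_1+\dots+\xi_d)}\,d\vec\xi\,\Big| .
\end{equation}
For $d=2$ these come from the Bi-Carleson theorem \cite{BiC}. The proof attaches two martingale structures to every Wiener input and decomposes with all of them at once. It then splits the resulting sum into exponentially many types, each with its own order of suprema and square functions, and applies a maximal vector-valued inequality. Benea and Muscalu \cite{BM} independently obtained trilinear cases by vector-valued methods, and Kesler \cite{K2} later treated more general trilinear symbols by time-frequency analysis.

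In Theorem \ref{main} we prove Kesler's theorem for all sign patterns, with \eqref{max} replaced by $C_d^{1,\dots,1}$ itself. All the analysis is in Theorem \ref{glue}, which says that two bounded operators can be joined through one Wiener input. Its hypothesis and its conclusion are both ordinary boundedness, so it can be iterated. Beyond textbook facts, the proof uses only the inequality of Rubio de Francia \cite{RdF}.

Several ingredients are borrowed. The martingale structure is that of Christ and Kiselev, and the idea of combining it with the inequalities of Hausdorff--Young, Khintchine, and Rubio de Francia is Kesler's. Estimating an integral by comparing successive Riemann sums goes back to Young \cite{Y}; the dyadic form used here is close to the Besov theory of Friz and Seeger \cite{FS}. Related ideas, based on variation norms, are applied to iterated Fourier integrals in \cite{OSTTW,DMT}. What we add is that the suprema in Kesler's argument can be replaced by $L^r$ averages with respect to the measure $|\hat f|^{p'}d\xi$. These averages are controlled by square functions alone, and this makes the induction possible.

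\section{Mixed Estimates}

\subsection{Preliminaries}

\begin{definition}
For $2<p\le\infty$, the Wiener space $W_p$ consists of the $f\in L^p(\R)$ for which $\|f\|_{W_p}=\|\hat f\|_{p'}$ is finite. An input space of exponent $p$ is either $L^p(\R)$ with $1<p<\infty$ or $W_p$ with $2<p\le\infty$.
\end{definition}

The Hausdorff--Young inequality gives $\|f\|_p\le\|f\|_{W_p}$. For an interval $I$ we write $P_If=(\chi_I\hat f)^\vee$. By the theorem of M.~Riesz, $P_I$ is bounded on $L^p$ for $1<p<\infty$.

All inputs below are assumed to have integrable Fourier transforms, so that every frequency integral converges absolutely. This class is preserved by the $P_I$ and is dense in every input space. An operator is called bounded if it satisfies the relevant estimate on this class, in which case it extends by continuity. By regularization and Fatou's lemma, it would be equivalent to test on Schwartz functions. Implicit constants depend only on the exponents and on the bounds that are assumed.

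\begin{definition}
A linear operator $S$ has a symbol if $Sg(x)=\int\sigma_S(x,\xi)\hat g(\xi)\,d\xi$ for some bounded measurable function $\sigma_S$.
\end{definition}

The size of $\sigma_S$ will never enter an estimate. Freezing all inputs of $C_n^{\vec\epsilon}$ but one gives an operator with a symbol.

We next recall the martingale structure of \cite{CK}. If $\|f\|_{W_p}=1$, then $d\mu=|\hat f(\xi)|^{p'}d\xi$ is a probability measure without atoms. Starting from $E^0_0=\R$, cut each interval $E^{m-1}_j$ into a left part $E^m_{2j}$ and a right part $E^m_{2j+1}$ of equal measure, so that
\[
\mu(E^m_j)=2^{-m},\qquad 0\le j<2^m .
\]
For $\xi\in E^m_j$, let $\tau_m(\xi)\in[-\infty,\xi]$ be the left endpoint of $E^m_j$. Then
\begin{equation}\label{tau}
\tau_m(\xi)\to\xi\quad\text{for almost every $\xi$ with }\hat f(\xi)\ne0 .
\end{equation}
Indeed, $\tau_m(\xi)$ is nondecreasing in $m$. If its limit $t$ is less than $\xi$, then $\mu((t,\xi))=0$, and this forces $\hat f(\xi)=0$ whenever $\xi$ is a Lebesgue point of $\hat f$.

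For functions of $(x,\xi)$ we use the mixed norms
\[
\|F\|_{u,s}=\big\|\,\|F(x,\cdot)\|_{L^s(\mu)}\big\|_{L^u(dx)},\qquad 0<u\le\infty,\quad 1\le s\le\infty .
\]
They obey H\"older's inequality, and $\|\cdot\|_{u,s}^{\min(1,u)}$ is subadditive. Geometric bounds can therefore be summed in the usual way even when $u<1$.

Finally, we record the inequality of Rubio de Francia. It enters through Lemma \ref{sq} of the appendix.

\begin{theorem}[\cite{RdF}]\label{rdf}
If $2\le a<\infty$ and the intervals $I_j\subset\R$ are disjoint, then
\[
\Big\|\Big(\sum_j|P_{I_j}g|^2\Big)^{1/2}\Big\|_a\lesssim_a\|g\|_a .
\]
\end{theorem}

\subsection{Statement and Proof of the Estimates}

We begin with a single Wiener input $f$.

\begin{theorem}\label{glue}
Let $2<p\le\infty$, and let $X,Y$ be input spaces of exponents $a,b$ with $\frac1a+\frac1p<1$ and $\frac1b+\frac1p<1$. Let $S:X\to L^u$, $T:Y\to L^v$, and $U:L^p\to L^w$ be bounded operators with symbols, where $0<u,v,w\le\infty$. Suppose that either
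\begin{enumerate}
\item[(i)] $Uf(x)=f(\pm x)$ and $w=p$, or
\item[(ii)] $p<\infty$ and $\max(a,b)\ge2$.
\end{enumerate}
For $g\in X$, $h\in Y$, and $f\in W_p$, put $A(x,\xi)=S(P_{(-\infty,\xi)}g)(x)$, $B(x,\xi)=T(P_{(\xi,\infty)}h)(x)$, and
\[
\Lambda(x)=\int A(x,\xi)B(x,\xi)\,\sigma_U(x,\xi)\hat f(\xi)\,d\xi .
\]
Then, with $\frac1q=\frac1u+\frac1v+\frac1w$,
\[
\|\Lambda\|_q\lesssim\|S\|\,\|g\|_X\cdot\|T\|\,\|h\|_Y\cdot\|U\|\,\|f\|_{W_p}.
\]
The same holds with $A\equiv1$ if one sets $a=u=\infty$ and omits $\|S\|\,\|g\|_X$, and likewise with $B\equiv1$.
\end{theorem}

\begin{proof}
Normalize the six norms on the right to be $1$, and take the martingale structure adapted to $f$. Let $\delta=\frac12-\frac1p$. The hypotheses on $a,b,p$ allow us to choose $\alpha,\beta$ with
\[
\max\big(\tfrac1a-\tfrac12,0\big)<\alpha<\delta,\qquad \max\big(\tfrac1b-\tfrac12,0\big)<\beta<\delta .
\]
In case (ii) one of the two lower bounds is $0$, so we may also arrange that $\alpha+\beta<\delta$. Set $(r,\rho)=(1/\delta,p)$ in case (i) and $(r,\rho)=(\infty,2)$ in case (ii). In both cases $r\ge2$ and $\frac12+\frac1r+\frac1\rho=1$.

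For $m\ge0$ let $A_m(x,\xi)=A(x,\tau_m(\xi))$ and $B_m(x,\xi)=B(x,\tau_m(\xi))$, and let $A_{-1}=B_{-1}=0$. Define $\Lambda_m$ as $\Lambda$, with $A_mB_m$ in place of $AB$. Since $A$ and $B$ are bounded and are continuous in $\xi$, \eqref{tau} and dominated convergence give $\Lambda_m\to\Lambda$ pointwise. Put
\[
F_m(x,\xi)=2^m\,U(P_{E^m_j}f)(x)\qquad\text{for }\xi\in E^m_j .
\]
Then $F_m\,d\mu$ and $\sigma_U\hat f\,d\xi$ have the same integral over each $E^m_j$. Both $A_mB_m$ and $A_{m-1}B_{m-1}$ are constant in $\xi$ on these intervals, so
\begin{equation}\label{tel}
\Lambda_m-\Lambda_{m-1}=\int\big[(A_m-A_{m-1})B_m+A_{m-1}(B_m-B_{m-1})\big]F_m\,d\mu .
\end{equation}
We estimate the three kinds of factors in \eqref{tel}.

First, let $\Phi_m(x,\xi)=2^mP_{E^m_j}f(x)$ for $\xi\in E^m_j$. For every $\xi$, Hausdorff--Young gives $\|\Phi_m(\cdot,\xi)\|_p\le2^m2^{-m/p'}=2^{m/p}$. Hence $\|\Phi_m\|_{p,2}\le\|\Phi_m\|_{p,p}\le2^{m/p}$. In case (i) we have $\|F_m\|_{p,p}=\|\Phi_m\|_{p,p}$, and in case (ii) Lemma \ref{mz} gives $\|F_m\|_{w,2}\lesssim\|\Phi_m\|_{p,2}$. In either case
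\begin{equation}\label{F}
\|F_m\|_{w,\rho}\lesssim2^{m/p}.
\end{equation}

Second, for $m\ge1$ the differences $A_m-A_{m-1}$ and $B_m-B_{m-1}$ vanish on $E^m_{2j}$. On $E^m_{2j+1}$ they equal $S(P_{E^m_{2j}}g)$ and $-T(P_{E^m_{2j}}h)$. Each of these intervals has measure $2^{-m}$, and $\|\cdot\|_{\ell^s}\le\|\cdot\|_{\ell^2}$ for $2\le s\le\infty$. For such $s$, Lemma \ref{sq} therefore gives
\begin{equation}\label{diff}
\|A_m-A_{m-1}\|_{u,s}\lesssim2^{m(\alpha-1/s)},\qquad\|B_m-B_{m-1}\|_{v,s}\lesssim2^{m(\beta-1/s)}.
\end{equation}
These bounds also hold for $m=0$, since $A_0=0$ and $B_0=Th$. They are trivial for a factor that is identically $1$.

Third, we sum \eqref{diff} with $s=r$ over the generations up to $m$. This gives
\begin{equation}\label{avg}
\begin{aligned}
\|A_m\|_{u,r}&\lesssim1, & \|B_m\|_{v,r}&\lesssim1 &&\text{in case (i)},\\
\|A_m\|_{u,r}&\lesssim2^{m\alpha},\quad & \|B_m\|_{v,r}&\lesssim2^{m\beta}\quad &&\text{in case (ii)}.
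\end{aligned}
\end{equation}

Now apply H\"older's inequality to \eqref{tel}, first in $\xi$ and then in $x$:
\[
\|\Lambda_m-\Lambda_{m-1}\|_q\lesssim\big(\|A_m-A_{m-1}\|_{u,2}\|B_m\|_{v,r}+\|A_{m-1}\|_{u,r}\|B_m-B_{m-1}\|_{v,2}\big)\|F_m\|_{w,\rho}.
\]
By \eqref{F}, \eqref{diff}, and \eqref{avg}, the right side is $O(2^{m(\max(\alpha,\beta)-\delta)})$ in case (i) and $O(2^{m(\alpha+\beta-\delta)})$ in case (ii). Both bounds decay geometrically, and summing over $m$ finishes the proof.
\end{proof}

Case (i) and \eqref{bht} already give the three model results \cite[Theorems 3, 5, and 6]{K} in their full ranges. One makes the following choices:
\[
\begin{array}{llll}
C_3^{-1,1,1}: & f=f_1, & A\equiv1, & T=BHT(\cdot,f_3);\\[3pt]
C_5^{1,1,-1,1,1}: & f=f_3, & S=BHT(f_1,\cdot), & T=BHT(\cdot,f_5);\\[3pt]
C_8^{1,1,-1,1,1,-1,1,1}: & f=f_6, & S=C_5^{1,1,-1,1,1}(f_1,\dots,f_4,\cdot), & T=BHT(\cdot,f_8).
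\end{array}
\]
Longer patterns of this kind follow by repeating the last step. Kesler's general statement also allows a sign change between two Lebesgue inputs, provided that they are flanked by Wiener inputs. To include this case, we run the induction on trees.

From now on fix $\vec\epsilon\in\{\pm1\}^n$ and input spaces $X^1,\dots,X^n$ of exponents $p_1,\dots,p_n$. For a set $V$ of indices, write $1/q_V=\sum_{k\in V}1/p_k$.

\begin{definition}
An index $k$ is Wiener if $X^k=W_{p_k}$. A pair $\{k,l\}$ is soft if it contains a Wiener index and $\frac1{p_k}+\frac1{p_l}<1$. Otherwise it is hard. As in \cite{K}, a Lebesgue block is a set of consecutive indices on which $\vec\epsilon$ is constant.
\end{definition}

\begin{definition}
For a tree $G$ with oriented edges and vertex set $V\subset\{1,\dots,n\}$, let $q_G=q_V$ and
\[
C_G\big((f_k)_{k\in V}\big)(x)=\int_{\R^V}\prod_{k\to l}\chi_{\xi_k<\xi_l}\prod_{k\in V}\hat f_k(\xi_k)e^{2\pi i x\epsilon_k\xi_k}\,d\vec\xi .
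\]
The pieces of $G$ are the trees that remain when its soft edges are deleted.
\end{definition}

\begin{theorem}\label{tree}
Suppose that $G$ has the following two properties.
\begin{enumerate}
\item[(a)] For each piece $H$, the operator $C_H:\prod_{k\in H}L^{p_k}\to L^{q_H}$ is bounded.
\item[(b)] Each Wiener vertex has at most one incoming and at most one outgoing soft edge. If it has both, and a hard edge as well, then one of these soft edges joins it to a vertex of exponent at least $2$.
\end{enumerate}
Then $C_G:\prod_{k\in V}X^k\to L^{q_G}$ is bounded. It remains so when $X^k$ is replaced by $L^{p_k}$ at all the vertices that lie on no soft edge.
\end{theorem}

\begin{proof}
We prove the second, stronger assertion by induction on the number of soft edges. If there are none, it is (a). Otherwise choose a Wiener vertex $k$ on a soft edge, and delete its soft edges $l\to k$ and $k\to l'$, one of which may be absent. This leaves trees $G_-\ni l$, $G_0\ni k$, and $G_+\ni l'$, which satisfy (a) and (b) and have fewer soft edges.

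Freeze all inputs except $f_l,f_k,f_{l'}$. Then $C_{G_-},C_{G_0},C_{G_+}$ become operators $S,U,T$ with symbols. Since $k$ lies on no soft edge of $G_0$, the induction hypothesis shows that
\[
S:X^l\to L^{q_{G_-}},\qquad U:L^{p_k}\to L^{q_{G_0}},\qquad T:X^{l'}\to L^{q_{G_+}}
\]
are bounded, each by a constant times the product of the required norms of its frozen inputs. By Fubini's theorem, $C_G$ is the function $\Lambda$ of Theorem \ref{glue} with $(g,f,h)=(f_l,f_k,f_{l'})$. An absent edge corresponds to $A\equiv1$ or $B\equiv1$.

The conditions $\frac1a+\frac1p<1$ and $\frac1b+\frac1p<1$ hold because the deleted edges are soft. If $k$ has no hard edge, then $Uf(x)=f(\epsilon_kx)$ and case (i) applies. If $k$ has a hard edge, then $p_k<\infty$, since all exponents exceed $1$. Moreover $\max(a,b)\ge2$, either by (b) or because an edge is absent. So case (ii) applies.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
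Let $n\ge2$, let $\vec\epsilon\in\{\pm1\}^n$, and let each $X^k$ be either $L^{p_k}$ with $1<p_k<\infty$ or $W_{p_k}$ with $2<p_k\le\infty$. Assume the following.
\begin{enumerate}
\item[1)] For each Lebesgue block $\mathfrak B$ that contains no soft pair $\{k,k+1\}$, the operator $C^{1,\dots,1}_{|\mathfrak B|}$ is bounded from $\prod_{k\in\mathfrak B}L^{p_k}$ to $L^{q_{\mathfrak B}}$.
\item[2)] If $\epsilon_k$ differs from $\epsilon_{k-1}$ or from $\epsilon_{k+1}$, then one of $k-1,k,k+1$ is a Wiener index.
\item[3)] If $\epsilon_k\ne\epsilon_{k+1}$, then $\frac1{p_k}+\frac1{p_{k+1}}<1$.
\end{enumerate}
Then $C_n^{\vec\epsilon}:X^1\times\dots\times X^n\to L^q$ is bounded, where $\frac1q=\sum_{k=1}^n\frac1{p_k}$.
\end{theorem}

\begin{proof}
The operator $C_n^{\vec\epsilon}$ is $C_G$ for the path $1\to2\to\dots\to n$. Call $\{k,k+1\}$ \emph{exceptional} if $\epsilon_k\ne\epsilon_{k+1}$ and neither index is Wiener. By 3), every other sign change occurs along a soft edge.

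Suppose first that there are no exceptional pairs. Then every piece of the path is a block as in 1), which gives (a), after the reflection $x\mapsto-x$ if the block has sign $-1$. Property (b) is clear for a path, and Theorem \ref{tree} applies.

Now let $\{k,k+1\}$ be exceptional. By 3), H\"older's inequality, and the identity
\[
C_2^{-1,1}(g,h)=P_{(0,\infty)}\big(g(-\,\cdot)\,h\big),
\]
the pair satisfies the bound in (a), whichever way its edge is oriented. So we only need to separate it from the neighboring blocks. Condition 2), applied at $k$ and at $k+1$, shows that $k-1$ and $k+2$ are Wiener. By 3), one of $p_k,p_{k+1}$ exceeds $2$, so at most one of the edges $k-1\to k$ and $k+1\to k+2$ is hard. If neither is hard, the pair is already a piece. If the first is hard, then $p_{k+1}>2$, and we substitute
\[
\chi_{\xi_{k-1}<\xi_k<\xi_{k+1}}=\chi_{\xi_{k-1}<\xi_{k+1}}\big(\chi_{\xi_{k-1}<\xi_k}-\chi_{\xi_{k+1}<\xi_k}\big)\qquad\text{a.e.}
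\]
If the second is hard, then $p_k>2$, and we substitute
\[
\chi_{\xi_k<\xi_{k+1}<\xi_{k+2}}=\chi_{\xi_k<\xi_{k+2}}\big(\chi_{\xi_{k+1}<\xi_{k+2}}-\chi_{\xi_{k+1}<\xi_k}\big)\qquad\text{a.e.}
\]
In both cases the path now bypasses one member of the pair. The bypass joins a Wiener vertex to a vertex of exponent greater than $2$, so it is soft. The bypassed vertex becomes a leaf, attached by a hard edge. In the first term this is the original edge to its Wiener neighbor, and in the second term it is an edge to its partner.

Distinct exceptional pairs are separated by Wiener indices, so these substitutions involve disjoint sets of edges. Making all of them writes $C_n^{\vec\epsilon}$ as a finite signed sum of operators $C_G$, where each $G$ is an increasing path with some leaves attached. We check (a) and (b) for such a $G$.

A hard edge of $G$ either is an original edge between equal signs or joins the two members of an exceptional pair. In the latter case no other hard edge meets that pair. Each piece is therefore a block as in 1), in its original order, or an exceptional pair. This gives (a).

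All soft edges lie on the path, which gives the first half of (b). A Wiener vertex with two soft edges and a hard edge must carry a leaf. One of its soft edges is then a bypass, whose other endpoint has exponent greater than $2$. This gives the second half of (b), and Theorem \ref{tree} completes the proof.
\end{proof}

Conditions 2) and 3) are those of \cite[Theorem 7]{K}. The first condition there asks that the maximal operator \eqref{max} be bounded on every Lebesgue block. We understand this as a bound in Lebesgue norms, which is the form in which it is used in \cite[Lemma 2]{K}. It implies 1), because \eqref{max} dominates $|C_d^{1,\dots,1}|$ pointwise, so Theorem \ref{main} contains Kesler's theorem. Since blocks of length one are trivial, condition 1) constrains a Wiener index $k$ only when $k$ has a neighbor $l$ of the same sign with $\frac1{p_k}+\frac1{p_l}\ge1$. This does not occur in the patterns worked out in \cite{K}.

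Condition 1) holds for blocks of length two in the range \eqref{bht}, and for blocks of any length whose exponents all equal $2$ by \cite{Simplex}. For example, $C_n^{\vec\epsilon}$ is bounded whenever every sign change involves a Wiener index and all the remaining inputs lie in $L^2$.

\appendix

\section{Two Lemmas on Square Functions}

Both lemmas are standard, and we prove them for completeness. The first is essentially due to Marcinkiewicz and Zygmund \cite{MZ}. In both, $X$ is an input space of exponent $a$, and $S:X\to L^u$ is a bounded linear operator with $0<u\le\infty$. The implicit constants do not depend on $N$.

\begin{lemma}\label{mz}
For $g_1,\dots,g_N\in X$ and independent random signs $r_1,\dots,r_N$,
\[
\Big\|\Big(\sum_j|Sg_j|^2\Big)^{1/2}\Big\|_u\lesssim\|S\|\;\mathbb E\Big\|\sum_jr_jg_j\Big\|_X .
\]
If $X=L^a$, the expectation is $\lesssim\|(\sum_j|g_j|^2)^{1/2}\|_a$.
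\end{lemma}

\begin{proof}
Let $t=\min(1,u)$. Khintchine's inequality gives $(\sum_j|Sg_j|^2)^{t/2}\lesssim\mathbb E|S(\sum_jr_jg_j)|^t$ pointwise. Take $L^{u/t}$ norms and use the inequalities of Minkowski and Jensen:
\[
\Big\|\Big(\sum_j|Sg_j|^2\Big)^{1/2}\Big\|_u^t\lesssim\mathbb E\Big\|S\Big(\sum_jr_jg_j\Big)\Big\|_u^t\le\|S\|^t\Big(\mathbb E\Big\|\sum_jr_jg_j\Big\|_X\Big)^t .
\]
If $X=L^a$, bound the last expectation by $(\int\mathbb E|\sum_jr_jg_j|^a\,dx)^{1/a}$ and apply Khintchine's inequality under the integral.
\end{proof}

\begin{lemma}\label{sq}
If $I_1,\dots,I_N$ are disjoint intervals and $\alpha>\max(\frac1a-\frac12,0)$, then
\[
\Big\|\Big(\sum_j|S(P_{I_j}g)|^2\Big)^{1/2}\Big\|_u\lesssim N^\alpha\|S\|\,\|g\|_X .
\]
\end{lemma}

\begin{proof}
If $X=W_a$, then $\|\sum_jr_jP_{I_j}g\|_X\le\|g\|_X$ for every choice of signs, and Lemma \ref{mz} gives the claim. If $X=L^a$, Lemma \ref{mz} reduces the claim to
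\[
\Big\|\Big(\sum_j|P_{I_j}g|^2\Big)^{1/2}\Big\|_a\lesssim N^\alpha\|g\|_a .
\]
For $a\ge2$ this follows from Theorem \ref{rdf}. For $a<2$, pick $1<c<a$, and write $M_yg(x)=e^{2\pi i xy}g(x)$ and $P_+=P_{(0,\infty)}$. Then
\[
P_{(y,z)}=M_yP_+M_{-y}-M_zP_+M_{-z},
\]
where the first term is read as the identity if $y=-\infty$, and the second as $0$ if $z=\infty$. Since $|M_yg|=|g|$, Lemma \ref{mz} applied to $P_+$ shows that $g\mapsto(P_{I_j}g)_j$ maps $L^c$ to $L^c(\ell^2)$ with norm $O(N^{1/2})$. By Plancherel's theorem it maps $L^2$ to $L^2(\ell^2)$ with norm at most $1$. Riesz--Thorin interpolation gives the norm $O(N^{\theta/2})$ from $L^a$ to $L^a(\ell^2)$, where
\[
\theta=\frac{1/a-1/2}{1/c-1/2}.
\]
As $c\to1$ we have $\theta/2\to\frac1a-\frac12<\alpha$, so it suffices to take $c$ close to $1$.
\end{proof}

\end{document}
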